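# Stability of redundancy systems under processor sharing and random order of service

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a redundancy system, each job sends copies to several servers, and the surplus copies are cancelled when the job is complete. The amount of wasted service depends on the queue lengths, so such a system has no evident traffic intensity. Under processor sharing (PS), the stability threshold is known for symmetric exponential models and for identical light-tailed copies. Under random order of service (ROS), it is known only in exponential cases. We determine the threshold under both disciplines, for arbitrary server sets and speeds, renewal arrivals, and arbitrarily dependent copy sizes with finite means. It is given by the Perron eigenvalue of an explicit nonlinear map. This proves two conjectures of Raaijmakers, Borst and Boxma, and the PS and ROS cases of a conjecture of Anton, Ayesta, Jonckheere and Verloop. We also show that a standard PS model remains stable at its critical load. The main argument adapts the weighted supremum norm that Bramson introduced for max–min fair bandwidth sharing.

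## 1. Introduction

We study parallel-server systems with cancel-on-completion redundancy. An arriving job places a copy of itself at each of several servers. When one copy, or a prescribed number of them, has been completed, the others are withdrawn. Replication of this kind is used in data centers to reduce delay, at the price of service spent on copies that are later discarded. The disciplines usually considered are first-come first-served (FCFS), processor sharing (PS) and random order of service (ROS). The first question about any of them is how much traffic the system can carry.

The answer is best understood for exponential sizes. For FCFS with independent copies, Gardner et al. [10] and Bonald and Comte [5] showed that replication costs no capacity. Anton, Ayesta, Jonckheere and Verloop [1] treated PS and ROS in the symmetric *redundancy-$d$* model, where each job uses $d$ out of $K$ identical servers, chosen uniformly. Their survey [3] conjectures that, for independent exponential copies and arbitrary server sets, the FCFS condition also suffices under PS, ROS and other disciplines that give no preference to any job type (Conjecture 1 there). It lists general size distributions as Open Problem 1.

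For general sizes, there are two main results on PS. Raaijmakers, Borst and Boxma [16] found the threshold of a fluid model for redundancy-$d$, and conjectured that it is also the threshold of the stochastic system (Conjectures 1 and 2 there). Anton et al. [2] found the threshold for arbitrary server sets, provided the copies are identical and their distribution is atomless and light-tailed. For ROS, no explicit condition appears to be known for general sizes; see [4, Section 4]. Recent work on a related fork–join model can be found in [9].

Two things make the problem difficult. First, the work that a job brings to a server is not part of the data, since it depends on the congestion at the job's other servers. Second, PS is not a head-of-the-line discipline, so the standard passage from fluid stability to stochastic stability does not apply.

Bramson [7] overcame the second difficulty for a different model, max–min fair bandwidth sharing, by means of a weighted supremum norm. We show that his idea also overcomes the first, once the weights are treated as unknowns. The choice of weights becomes a nonlinear eigenvalue problem, and the eigenvalue is the exact traffic intensity.

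### Description of the model

There are $K$ servers and a finite set $\mathcal C$ of job types. Type $c$ is specified by a nonempty set $S_c$ of servers, an integer $1\le k_c\le|S_c|$, and the law of a vector $(B_s)_{s\in S_c}$ of positive *sizes*. Here, $B_s$ is the time server $s$ would need to complete its copy if it did nothing else. Server speeds are thus included in the sizes, whose joint law is arbitrary. Every server belongs to some $S_c$.

A completed copy leaves its server. When $k_c$ copies have been completed, the job departs and its remaining copies are cancelled. The usual model has $k_c=1$; larger values describe coded storage and computation.

Jobs arrive at times $t_n=a_1+\dots+a_n$, where the $a_n$ are positive and i.i.d. with mean $1/\nu<\infty$. We assume that

$$0<P(a_1\le u)<1\qquad\text{for all }u>0,\tag{1.1}$$

which holds for Poisson arrivals. The *mark* $\xi_n$ of job $n$ consists of its type and sizes. Marks are i.i.d. and independent of the arrival times. Type $c$ has probability $p_c>0$, and $\nu_c=\nu p_c$. At time $t$, there are $N(t)$ jobs in the system and $Z_s(t)$ copies at server $s$.

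Under **PS**, each copy at $s$ is served at rate $1/Z_s(t)$. For $v\in[0,\infty)^K$ and a mark $\xi$ of type $c$, let $\tau(v,\xi)$ be the $k_c$th smallest of the numbers $v_rB_r$, $r\in S_c$. Set

$$g_s(v,\xi)=v_sB_s\wedge\tau(v,\xi)\quad\text{for }s\in S_c,\qquad g_s(v,\xi)=0\quad\text{otherwise}.\tag{1.2}$$

This is the time the copy at $s$ would stay if the queue lengths were frozen at $v$. Little's law suggests the map

$$F_s(v)=\nu E[g_s(v,\xi)].\tag{1.3}$$

Our only moment assumption is $E[\tau(\mathbf 1,\xi)]<\infty$. It says that a job alone in the system has a finite mean sojourn time.

Under **ROS**, we assume that $k_c=1$ and that each size $B_s$ of a type $c$ job has a finite mean $m_{cs}$. A free server chooses uniformly among its waiting copies, if there are any. It serves that copy at rate 1 until the copy is completed or cancelled. The map is now

$$F_s(v)=\sum_{c:\,s\in S_c}\nu_cm_{cs}h_c(v),\qquad h_c(v)=\Big(\sum_{r\in S_c}1/v_r\Big)^{-1},\tag{1.4}$$

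with $h_c(v)=0$ if $v_r=0$ for some $r\in S_c$. Here, $v_s$ should be thought of as the work waiting at $s$, and $h_c(v)$ as the mean time until some copy of a given type $c$ job is chosen.

For either discipline, we define the *traffic intensity* by

$$\rho=\inf_{v\in(0,\infty)^K}\ \max_s\frac{F_s(v)}{v_s}.\tag{1.5}$$

It is proportional to $\nu$. We write $\rho^{\rm PS}$ or $\rho^{\rm ROS}$ when the discipline needs to be named.

The system is *stable* if, from every initial state, some arrival almost surely finds it empty, and the number of arrivals between two successive such events has finite mean. The chain of states seen by arrivals is then positive Harris recurrent, and the system is regenerative with finite mean cycle length.

### Main results

The first theorem covers both disciplines.

**Theorem 1.1.** *Consider a redundancy system under PS or ROS.*

*(a) If $\rho<1$, the system is stable.*

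*(b) If $\rho>1$, then $\liminf_{t\to\infty}N(t)/t>0$ almost surely, from every initial state.*

Under PS, both conclusions can be sharpened. Set

$$G_s(z)=\nu E\big[1-e^{-g_s(z,\xi)}\big],\qquad z\in[0,\infty)^K.\tag{1.6}$$

**Theorem 1.2.** *Consider a redundancy system under PS, with any initial state $x$.*

*(a) If $\rho<1$, there are $C,\gamma>0$, not depending on $x$, such that*

$$\limsup_{t\to\infty}\frac1t\int_0^tP_x(N(u)\ge n)\,du\le Ce^{-\gamma n}\qquad\text{for all }n.$$

*(b) For every value of $\rho$, $Z(t)/t\to z^*$ almost surely, where $z^*$ is the largest solution of $z=G(z)$. Moreover, $z^*\ne0$ if and only if $\rho>1$.*

The equilibrium population therefore has an exponential tail even when the sizes have infinite variance. The equation in (b) extends that of Jean-Marie and Robert [12] for a single PS queue; see [8] for its analog in bandwidth sharing.

In the cases that have received the most attention, $\rho$ has a closed form.

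**Corollary 1.1.** *In the redundancy-$d$ model with $k_c=1$, let the sizes have the joint law of $(Y_1,\dots,Y_d)$. Then*

$$\rho^{\rm PS}=\frac{\nu d}{K}\,E\big[\min_iY_i\big].$$

With Theorem 1.1, this proves Conjectures 1 and 2 of [16].

For the next result, let $k_c=1$ and $B_s=Y_s/\mu_s$, where $\mu_s$ is the speed of server $s$. Suppose that the variables $Y_s$ of a type $c$ job have a common marginal law, with mean $m_c<\infty$. With $U$ ranging over nonempty sets of servers, set

$$\rho^*=\max_U\frac{\sum_{c:\,S_c\subseteq U}\nu_cm_c}{\sum_{s\in U}\mu_s}.\tag{1.7}$$

The condition $\rho^*<1$ says that every set of servers can handle, without replication, the jobs confined to it. Recall that a law is *new worse than used* (NWU) if $P(Y>u+u')\ge P(Y>u)P(Y>u')$ for all $u,u'\ge0$. It is *new better than used* (NBU) if the reverse inequality holds.

**Corollary 1.2.** *In this setting, the following hold.*

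*(a) $\rho^{\rm ROS}=\rho^*$, whatever the marginal laws and the dependence among copies.*

*(b) For independent copies, $\rho^{\rm PS}\le\rho^*$ if all marginal laws are NWU, and $\rho^{\rm PS}\ge\rho^*$ if all are NBU. In particular, $\rho^{\rm PS}=\rho^*$ for exponential laws.*

*(c) For identical copies,*

$$\rho^{\rm PS}=\max_U\ \min_{s\in U}\ \frac1{\mu_s}\sum_{c:\,s\in S_c\subseteq U}\nu_cm_c.$$

Parts (a) and (b) prove Conjecture 1 of [3] for ROS and PS, and Theorem 1.1 answers Open Problem 1 for these disciplines. The conjecture was also meant to cover last-come first-served, where it fails (Section 7). Part (c) removes the assumptions on tails and atoms from the main result of [2]. The role of the NWU and NBU properties was recognized earlier in [13] and [16].

The value $\rho=1$ does not by itself decide stability. For $d=1$, the redundancy-$d$ model consists of ordinary queues, which are unstable at critical load. Replication can change this.

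**Theorem 1.3.** *Consider the redundancy-$d$ model under PS, with $2\le d<K$, $k_c=1$, Poisson arrivals, and identical copies that are exponential with mean 1. It is stable if and only if $\nu\le K/d$.*

The cases of strict inequality are in [1]; the new assertion is stability at $\nu=K/d$. We do not classify other critical systems, nor do we treat FCFS, or ROS with $k_c>1$.

### Outline of the paper and main ideas

The argument in [7] rests on three facts. The reciprocal of a weighted supremum norm bounds the service rate of every document from below. Service translates all residual sizes on a route by the same amount. Under subcriticality, arrivals replenish only a fraction of the norm while this translation takes place.

A redundancy system has neither a max–min fair policy nor given loads, but any positive vector $v$ supplies both. If $Z\le Mv$, the copy at $s$ leaves no later than a document of size $g_s(v,\xi)$ served at rate $1/M$. Serving everything at rate $\min_sv_s/Z_s$ is what max–min fairness guarantees on links with capacities $v_s$. The load on link $s$ is then $F_s(v)$. So the comparison network is subcritical exactly when $F(v)<v$ in every coordinate, and optimizing over $v$ gives (1.5). The same comparison with a minimum in place of the maximum shows that nothing has been lost.

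For the symmetric model, comparisons using the longest and shortest queues appear in [1] and [16]. They are instances of the monotonicity studied in [6].

The estimates in [7] require $2+\delta$ moments. To avoid this, we measure time by accumulated service, a classical device for PS queues (see, e.g., [11]), and estimate the norm in $L^p$ for large $p$. Integrals of powers play a related role in the fluid analysis of $\alpha$-fair policies in [15].

Section 2 gives a recurrence criterion. Section 3 defines the norms and reduces Theorem 1.1 to bounds on them. These bounds are proved in Sections 4 and 5 for PS, and in Section 6 for ROS. The corollaries are derived in Section 7, and Theorem 1.3 in Section 8.

### Notation

Inequalities between vectors are coordinatewise, and $\mathbf 1=(1,\dots,1)$. The number of arrivals in $(0,t]$ is $A(t)$, of which $A_c(t)$ have type $c$. Processes are right continuous. Constants $C_1,C_2,\dots$ do not depend on the initial state, whereas $C_x$ may.

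## 2. Markov process background

This section specifies the state of the system and reduces stability to a time-average bound on $N(\cdot)$.

### Construction of the process

Under PS, the state $X(t)$ is the finite list of jobs present, with their types and residual sizes. A completed copy has residual size 0.

Under ROS, call a job *started* once one of its copies has entered service. Its sizes have no effect before then. We may therefore draw them at that moment, from independent i.i.d. sequences, one for each type. The state records the number $Q_c(t)$ of unstarted jobs of each type. For each started job, it also records the type, the residual sizes and the servers at work on it. A started job remains in service until it departs, so there are at most $K$ of them. Simultaneous choices are made in the order of the server indices.

Let $P_x$ be the law of the process with $X(0)=x$ and first arrival at $a_1$. Given the history up to $t_n$, the future has law $P_{X(t_n)}$.

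We will use the following consequence of Lévy's zero–one law. If the conditional probability of an event, given the history up to $t_n$, is at least a fixed $\varepsilon>0$ for all $n$, then the event has probability 1.

### Recurrence

**Proposition 2.1.** *Under either discipline, suppose there are $L\ge1$ and $\varepsilon>0$ such that*

$$\liminf_{t\to\infty}\frac1t\int_0^tP_x(N(u)\le L)\,du\ge\varepsilon\qquad\text{for all }x.\tag{2.1}$$

*Then the system is stable.*

*Proof.* Under PS, define the *residual* of a job to be the $k_c$th smallest of its residual sizes, and put $b=\tau(\mathbf 1,\xi)$. Under ROS, define the residual of a started job to be the smallest residual size among its copies in service, and put $b=\max_sB_s$. In both cases, $E[b]<\infty$.

A residual is initially at most $b$ and never increases. It decreases at rate at least $1/L$ while $N\le L$. The expected time in $[0,t]$ during which $N\le L$ and some residual exceeds $R$ is therefore at most

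$$C_x+L\,E[A(t)]\,E[(b-R)^+].$$

Also, the long-run fraction of time during which the last arrival lies more than $R$ in the past is $\nu E[(a_1-R)^+]$. Choose $R$ large. Then (2.1) holds with $\varepsilon/2$ for the event that $N(u)\le L$, all residuals are at most $R$, and an arrival occurred in $[u-R,u]$.

There is an $R'$ such that, from any such state and without further arrivals, the system empties within time $R'$ with probability at least $1/2$. Under PS, it empties within time $LR$. Under ROS, it empties within time $R$ plus the sum of the values $b$ of the unstarted jobs. The conditional probability of no arrival in $(u,u+R']$ is at least $P(a_1>R+R')$, which is positive by (1.1). Hence, for some $\varepsilon'>0$,

$$\liminf_{t\to\infty}\frac1t\int_0^tP_x(N(u)=0)\,du\ge\varepsilon'\qquad\text{for all }x.\tag{2.2}$$

In particular, the system empties with probability at least $\varepsilon'$ from every state. By the zero–one law, it does so almost surely.

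The arrivals that find the system empty divide the path into i.i.d. cycles. Suppose the mean number of arrivals per cycle were infinite. By the strong law, only $o(t)$ cycles would begin by time $t$. For each $R$, the empty time in $[0,t]$ would then be at most

$$R\cdot o(t)+\sum_{n\le A(t)+1}(a_n-R)^+.$$

Since $R$ is arbitrary, the empty time would be $o(t)$ almost surely. By bounded convergence, this contradicts (2.2). ∎

## 3. Summary of the proof of Theorem 1.1

We first choose the weights and define the norms. We then state the required bounds and deduce the theorem from them.

### Choice of weights

Both maps $F$ are continuous and nondecreasing on $[0,\infty)^K$, and satisfy $F(\beta v)=\beta F(v)$ for $\beta\ge0$. For (1.3), continuity follows by dominated convergence, since $g_s(v,\xi)\le\tau(\mathbf 1,\xi)\max_rv_r$.

The next lemma is the nonlinear Collatz–Wielandt formula [14, Chapter 5]. We include its short proof.

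**Lemma 3.1.** *(a) If $z\ge0$, $z\ne0$ and $F(z)\ge\theta z$, then $\theta\le\rho$.*

*(b) There is a $v\ge0$, $v\ne0$, with $F(v)=\rho v$.*

*Proof.* Given a positive vector $v$, let $\beta=\max_rz_r/v_r$, attained at $s$. Then $\theta\beta v_s\le F_s(z)\le\beta F_s(v)$. This gives (a).

For $\varepsilon>0$, apply Brouwer's theorem on the unit simplex to $F(\cdot)+\varepsilon\mathbf 1$, normalized to have coordinate sum 1. We obtain a positive $v^\varepsilon$ with $F(v^\varepsilon)+\varepsilon\mathbf 1=\theta_\varepsilon v^\varepsilon$. The numbers $\theta_\varepsilon$ are bounded as $\varepsilon\to0$, and $\theta_\varepsilon\ge\rho$ by (1.5). A limit point satisfies $F(v)=\theta v$ with $\theta\ge\rho$, and (a) gives equality. ∎

### Definition of norms

When $\rho<1$, we fix $\theta\in(\rho,1)$ and a vector $v$ with

$$v\ge\mathbf 1,\qquad F(v)\le\theta v.\tag{3.1}$$

Under PS, we use

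$$|z|_v=\max_s z_s/v_s,\qquad M(t)=1\vee|Z(t)|_v.\tag{3.2}$$

Under ROS, we put weights on the types instead:

$$y_c=\nu_ch_c(v),\qquad |q|_y=\max_cq_c/y_c.\tag{3.3}$$

When $\rho>1$ under ROS, we take $v$ from Lemma 3.1(b) and define $y$ by the same formula. Since $F(v)\ne0$, also $y\ne0$. In place of the norm, we then use

$$[q]_y=\min_{c:\,y_c>0}q_c/y_c.\tag{3.4}$$

### Bounds on the norms

**Proposition 3.1.** *Under PS with $\rho<1$, there are $C_1$ and $p_0$ such that, for all $p\ge p_0$ and all $x$,*

$$\limsup_{t\to\infty}\frac1t\int_0^tE_x[M(u)^{p-1}]\,du\le(C_1p)^p.$$

**Proposition 3.2.** *Under ROS with $\rho<1$, there are $T,L,\varepsilon_0>0$ such that, for all $x$,*

$$\liminf_{j\to\infty}\frac1j\sum_{i=0}^{j-1}P_x(|Q(iT)|_y<L)\ge\varepsilon_0.$$

**Proposition 3.3.** *Under ROS with $\rho>1$, $\liminf_{t\to\infty}[Q(t)]_y/t>0$ almost surely, for all $x$.*

### Derivation of Theorems 1.1 and 1.2(a)

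Consider PS with $\rho<1$. Apply Markov's inequality to Proposition 3.1, with $p=\lfloor\ell/(eC_1)\rfloor$. For large $\ell$, the upper time average of $P_x(M(u)\ge\ell)$ is at most $\ell e^{-p}$. Since $N\le M\sum_sv_s$, this proves Theorem 1.2(a). Stability follows from Proposition 2.1. For $\rho>1$, Theorem 1.1(b) follows from Theorem 1.2(b), which is proved in Section 5.

Under ROS with $\rho<1$, for $u\in[iT,(i+1)T]$,

$$N(u)\le K+|Q(iT)|_y\sum_cy_c+A((i+1)T)-A(iT).$$

The number of arrivals in this interval has bounded conditional mean, given the history up to $iT$. Proposition 3.2 therefore implies (2.1), with a larger $L$, and hence stability. For $\rho>1$, Proposition 3.3 gives Theorem 1.1(b).

## 4. Upper bounds on $|Z(t)|_v$ under PS

Our goal here is Proposition 3.1. We begin with a deterministic comparison, which is used again in Section 5.

### Elementary inequalities

**Lemma 4.1.** *Suppose a job is present at time $t'$, with type and residual sizes given by $\xi$. Let $t\ge t'$ and $z\in[0,\infty)^K$. Let $f$ be a positive function on $[t',t)$ with $I=\int_{t'}^tdu/f(u)<\infty$.*

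*(a) Suppose $Z_r\vee1\le z_rf$ on $[t',t)$ for all $r$. If the job has a copy at $s$ at time $t$, then $g_s(z,\xi)>I$.*

*(b) Suppose $Z_r\vee1\ge z_rf$ on $[t',t)$ for all $r$. If $g_s(z,\xi)>I$, then the job has a copy at $s$ at time $t$.*

*Proof.* We may assume $s\in S_c$. Set $\Delta_r=\int_{t'}^tdu/(Z_r(u)\vee1)$. All copies at a server receive the same service. So the copy at $s$ is present at time $t$ exactly when

$$B_s>\Delta_s\quad\text{and}\quad\#\{r\in S_c:B_r\le\Delta_r\}<k_c.$$

By (1.2), $g_s(z,\xi)>I$ exactly when

$$z_sB_s>I\quad\text{and}\quad\#\{r\in S_c:z_rB_r\le I\}<k_c.$$

In (a), $z_r>0$ and $z_r\Delta_r\ge I$, so $z_rB_r\le I$ implies $B_r\le\Delta_r$. In (b), $z_r\Delta_r\le I$, which gives the converse implication. ∎

### Bounds in the service clock

Assume (3.1). For now, suppress all arrivals after the $J$th, so that $M(\cdot)$ is bounded. None of our estimates will depend on $J$. Set

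$$\Sigma(t)=\int_0^t\frac{du}{M(u)},\qquad\hat M(w)=M(\Sigma^{-1}(w)),\qquad\hat Z_s(w)=Z_s(\Sigma^{-1}(w)).$$

Then $\Sigma^{-1}(w)=\int_0^w\hat M$.

Let $H_s$ be the law of $g_s(v,\xi)$, with tail $\bar H_s(u)=H_s((u,\infty))$. By (3.1),

$$\nu\int_0^\infty\bar H_s(u)\,du=F_s(v)\le\theta v_s.\tag{4.1}$$

Let $n_0$ be the number of initial jobs. Let $w_0$ be the largest value of $\tau(v,\cdot)$ among them, with $w_0=0$ if there are none.

**Lemma 4.2.** *For each $\varepsilon>0$, there is a $C_2$ such that, for all $s$ and $w\ge0$,*

$$\hat Z_s(w)\le n_01\{w<w_0\}+(1+\varepsilon)^2\nu\int_0^w\bar H_s(u)\hat M(w-u)\,du+R_s(w),\tag{4.2}$$

*where $R_s(w)\ge0$ and $E_x[R_s(w)^p]^{1/p}\le C_2p$ for all $p\ge1$.*

*Proof.* We take $R_s(w)$ to be the least nonnegative number for which (4.2) holds. For $1\le n\le J$, put

$$w_n=\Sigma(t_n),\qquad I_n=1\{w_n\le w<w_n+g_s(v,\xi_n)\}.$$

Since $Z_r\vee1\le v_rM$, Lemma 4.1(a) gives

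$$\hat Z_s(w)\le n_01\{w<w_0\}+\sum_{n\le J}I_n.\tag{4.3}$$

We first average over the marks. Let $\mathcal G_n=\sigma(a_1,\dots,a_{n+1},\xi_1,\dots,\xi_n)$. The variable $w_n$ is $\mathcal G_{n-1}$-measurable, and $\xi_n$ is independent of $\mathcal G_{n-1}$. Hence

$$\bar I_n:=E[I_n\mid\mathcal G_{n-1}]=1\{w_n\le w\}\bar H_s(w-w_n).$$

Choose $\beta>0$ with $e^\beta-1=(1+\varepsilon)\beta$. Then $E[e^{\beta I_n}\mid\mathcal G_{n-1}]\le e^{(1+\varepsilon)\beta\bar I_n}$. Successive conditioning shows that

$$R':=\sum_{n\le J}\big(I_n-(1+\varepsilon)\bar I_n\big)\quad\text{satisfies}\quad E[e^{\beta R'}]\le1.\tag{4.4}$$

We next average over the arrival times. We have

$$\sum_{n\le J}\bar I_n=\int\Lambda(u)\,H_s(du),\qquad\Lambda(u)=\#\{1\le n\le J:w-u<w_n\le w\}.\tag{4.5}$$

Fix $u$. Let $n'$ be the first $n\in\{1,\dots,J\}$ with $w_n>w-u$, or $J$ if there is none. Since $\{n'=n\}\in\mathcal G_{n-1}$, the variables $a_{n'+1},a_{n'+2},\dots$ are i.i.d. with the law of $a_1$. Consequently,

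$$R''(u)=\sup_{j\ge0}\big\{j-(1+\varepsilon)\nu(t_{n'+j}-t_{n'})\big\}$$

is the maximum of a random walk whose steps are at most 1 and have mean $-\varepsilon$. By the exponential maximal inequality, $P(R''(u)>\ell)\le e^{-\beta'\ell}$, where $\beta'>0$ depends only on $\varepsilon$ and the law of $a_1$.

If $\Lambda(u)=j+1\ge1$, both $t_{n'}$ and $t_{n'+j}$ lie between $\Sigma^{-1}((w-u)^+)$ and $\Sigma^{-1}(w)$. Therefore,

$$\Lambda(u)\le1+R''(u)+(1+\varepsilon)\nu\int_0^{u\wedge w}\hat M(w-u')\,du'.$$

Integrate against $H_s(du)$, and use (4.3)–(4.5) and Fubini's theorem. This gives

$$R_s(w)\le(R')^++(1+\varepsilon)\Big(1+\int R''(u)\,H_s(du)\Big).$$

A nonnegative variable with tail at most $e^{-\beta\ell}$ has $L^p$ norm at most $p/\beta$. Minkowski's inequality completes the proof. ∎

*Proof of Proposition 3.1.* Choose $\varepsilon>0$ with $\theta_1:=(1+\varepsilon)^3\theta<1$. Take $p\ge2$ so large that $K^{1/p}\le1+\varepsilon$. Fix $t$, and write

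$$\|f\|=\Big(E_x\int_0^t|f(w)|^p\,dw\Big)^{1/p}.$$

By (4.1), (4.2) and Minkowski's inequality,

$$\|\hat Z_s\|\le n_0w_0^{1/p}+(1+\varepsilon)^2\theta v_s\|\hat M\|+C_2pt^{1/p}.$$

Since $\hat M\le1+\big(\sum_s(\hat Z_s/v_s)^p\big)^{1/p}$, it follows that

$$\|\hat M\|\le t^{1/p}+K^{1/p}\max_s\frac{\|\hat Z_s\|}{v_s}\le\theta_1\|\hat M\|+C_3\big(pt^{1/p}+n_0w_0^{1/p}\big).$$

The norm $\|\hat M\|$ is finite, so we may move $\theta_1\|\hat M\|$ to the left. Put $C_1=C_3/(1-\theta_1)$. Since $\Sigma(t)\le t$,

$$E_x\int_0^tM(u)^{p-1}\,du=E_x\int_0^{\Sigma(t)}\hat M(w)^p\,dw\le C_1^p\big(pt^{1/p}+n_0w_0^{1/p}\big)^p.$$

The truncated system agrees with the original one on $[0,t]$ once $J\ge A(t)$. By Fatou's lemma, the bound holds for the original system. Divide by $t$ and let $t\to\infty$. ∎

## 5. Pathwise bounds on $Z(t)/t$ under PS

We prove Theorem 1.2(b) by applying Lemma 4.1 with a linear function $f$. Two preliminary lemmas are needed.

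**Lemma 5.1.** *(a) $G$ has a largest fixed point $z^*$, and $z\le G(z)$ implies $z\le z^*$.*

*(b) If $0<\beta<1$ and $z_s^*>0$, then $G_s(\beta z^*)>\beta z_s^*$.*

*(c) $z^*\ne0$ if and only if $\rho>1$.*

*Proof.* The map $G$ is continuous, nondecreasing and bounded by $\nu\mathbf 1$. Its iterates from $\nu\mathbf 1$ decrease to a fixed point. They dominate every $z$ with $z\le G(z)$, which proves (a).

Part (b) follows from $1-e^{-\beta g}>\beta(1-e^{-g})$ for $g>0$.

For (c), suppose $\rho>1$ and take $v$ from Lemma 3.1(b). As $\beta\downarrow0$, $G(\beta v)/\beta\to F(v)=\rho v$. So $G(\beta v)\ge\beta v$ for small $\beta$, and $z^*\ge\beta v$. Conversely, if $z^*\ne0$, then $F_s(z^*)>G_s(z^*)=z_s^*$ whenever $z_s^*>0$. Lemma 3.1(a) gives $\rho>1$. ∎

**Lemma 5.2.** *For fixed $z$ and $s$, let*

$$\Psi_s^z(t)=\#\{n:t_n\le t,\ g_s(z,\xi_n)>\log(t/t_n)\}.$$

*Then $\Psi_s^z(t)/t\to G_s(z)$ almost surely.*

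*Proof.* Consider the arrivals in $(\alpha t,\alpha't]$, where $0\le\alpha<\alpha'\le1$. Those with $g_s>-\log\alpha$ are counted, and those with $g_s\le-\log\alpha'$ are not. Apply the strong law on each interval of a partition of $(0,1]$. The limit points of $\Psi_s^z(t)/t$ then lie between the lower and upper Riemann sums for

$$\nu\int_0^1P(g_s(z,\xi)>-\log\alpha)\,d\alpha=G_s(z).$$

The integrand is monotone, so refining the partition proves the claim. ∎

*Proof of Theorem 1.2(b).* We start with the upper bound. Let $\bar z_s=\limsup_tZ_s(t)/t$, which is at most $\nu$. Take a rational vector $z$ that exceeds $\bar z$ in every coordinate. For some random $u_0>0$, we have $Z_r(u)\vee1\le z_ru$ for all $u\ge u_0$ and all $r$. Lemma 4.1(a), with $f(u)=u$, gives

$$Z_s(t)\le N(0)+A(u_0)+\Psi_s^z(t).$$

Almost surely, Lemma 5.2 holds for all rational $z$, so $\bar z\le G(z)$. Letting $z\downarrow\bar z$ gives $\bar z\le G(\bar z)$. Hence $\bar z\le z^*$.

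For the lower bound, assume $z^*\ne0$ and let $S^*$ be its support. Fix $\beta\in(0,1)$, and put $z=\beta z^*$ and $\kappa=\max_sz_s$. By Lemmas 5.1(b) and 5.2, there is a $t^*$ such that, with probability at least $1/2$,

$$\Psi_s^z(t)\ge z_s(t+1)+1\qquad\text{for all }t\ge t^*,\ s\in S^*.\tag{5.1}$$

A burst of arrivals will take care of the times before $t^*$. Choose $\eta\in(0,1]$ with $P(g_s(z,\xi)>2\eta)>0$ for all $s\in S^*$. Choose an integer $\ell\ge\kappa(t^*+1)/\eta$, and let $J=\ell|S^*|$. Let $\mathcal E$ be the event that $t_J\le\eta/\kappa$ and that, for each $s\in S^*$, at least $\ell$ of the first $J$ marks satisfy $g_s(z,\xi_n)>2\eta$. By (1.1), $P(\mathcal E)>0$.

On $\mathcal E$, we claim that

$$Z_s(t)\ge\ell\qquad\text{for }t_J\le t\le t_J+t^*,\ s\in S^*.\tag{5.2}$$

If not, let $t$ be the first time at which this fails. Lemma 4.1(b) applies up to $t$, with $f=1/\kappa$ before $t_J$ and $f=\ell/\kappa$ afterward. The corresponding integrals $I$ are at most $2\eta$. So all copies singled out in $\mathcal E$ are present at time $t$, a contradiction.

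Now move the time origin to $t_J$. Suppose that (5.1) holds for the subsequent arrivals, which are independent of $\mathcal E$. We claim that $Z(t)\ge z(t+1)$ for all $t\ge0$. Otherwise, let $t$ be the infimum of the times at which this fails. By (5.2), $t\ge t^*$. Apply Lemma 4.1(b) with $f(u)=u+1$. Since $\log\frac{t+1}{t_n+1}\le\log\frac t{t_n}$, we obtain

$$Z_s(t)\ge\Psi_s^z(t)\ge z_s(t+1)+1\qquad\text{for }s\in S^*.$$

By right continuity, the claimed bound persists on an interval beyond $t$. This is again a contradiction.

Thus $\liminf_tZ(t)/t\ge\beta z^*$ with probability at least $P(\mathcal E)/2$, from every state. This event is invariant under time shifts, so it has probability 1 by the zero–one law. Finally, let $\beta\uparrow1$. ∎

## 6. Bounds on $|Q(t)|_y$ and $[Q(t)]_y$ under ROS

This section contains the proofs of Propositions 3.2 and 3.3. When queues are long, two servers almost never choose the same job. Only the mean sizes then matter.

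Write $q=Q(0)$, and let $D_c(t)$ be the number of type $c$ jobs started in $(0,t]$. Then

$$Q_c(t)=q_c+A_c(t)-D_c(t).$$

Until the proof of Proposition 3.3, we allow the first arrival to occur at an arbitrary time, so that our estimates can be restarted at deterministic times. The count $A(T)$ is at most 1 plus an ordinary renewal count. Uniformly in the first arrival time, we therefore have

$$E[A(T)^2]\le C_4T^2\ \ (T\ge1),\qquad P\big(A_c(T)>(\nu_c+\varepsilon)T\big)\to0\ \ (T\to\infty).\tag{6.1}$$

### The rate at which jobs are started

Set

$$V_s(q)=\sum_{c:\,s\in S_c}m_{cs}q_c,\qquad\phi_c(q)=\sum_{s\in S_c}\frac{q_c}{V_s(q)}=\frac{q_c}{h_c(V(q))}\quad(q_c>0).$$

By (1.4) and (3.3), $V(y)=F(v)$. If $\rho<1$, then $V(q)\le\theta|q|_yv$, and so

$$\phi_c(q)\ge\frac{\nu_c}{\theta}\cdot\frac{q_c/y_c}{|q|_y}.\tag{6.2}$$

If $\rho>1$, then $V(q)\ge\rho[q]_yv$. For $y_c>0$ and $[q]_y>0$, this gives

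$$\phi_c(q)\le\frac{\nu_c}{\rho}\cdot\frac{q_c/y_c}{[q]_y}.\tag{6.3}$$

The next two lemmas identify $\phi_c$ as the approximate rate of $D_c$.

**Lemma 6.1.** *There is a nondecreasing process $\Gamma$, independent of the arrivals and with law not depending on the initial state, such that $\sum_cD_c(t)\le\Gamma(t)$ and $E[\Gamma(t)^2]\le C_5(1+t)^2$.*

*Proof.* Choose $b_0>0$ such that $P(\min_sB_s\ge b_0)\ge1/2$ for every type. Call a size vector *long* if $\min_sB_s\ge b_0$. All but at most $K$ of the jobs started in $(0,t]$ have departed by time $t$, and the total service given is at most $Kt$. So at most $j=\lfloor K+Kt/b_0\rfloor$ of them are long.

Thus $D_c(t)$ is less than the position of the $(j+1)$st long vector in the type $c$ sequence. Let $\Gamma(t)$ be the sum of these negative binomial variables. ∎

**Lemma 6.2.** *Let $\varepsilon\in(0,1)$. For every sufficiently large $T$, there is an $L$ such that, for all initial states and all $c$ with $q_c\ge L$,*

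$$P\big(D_c(T)>(\phi_c(q)+\varepsilon)T\big)\le\varepsilon.\tag{6.4}$$

*If also all residuals at time 0, as defined in Section 2, are at most $\varepsilon T$, then*

$$P\big(D_c(T)<((1-\varepsilon)\phi_c(q)-\varepsilon)T\big)\le\varepsilon.\tag{6.5}$$

*Proof.* For $s\in S_c$, let $\pi^s$ be the probability vector proportional to $q$ on the types that use $s$. An *ideal server* $s$ repeatedly draws a type from $\pi^s$, and then works for an independent time distributed as the size $B_s$ of that type. Let $\tilde D_{cs}(t)$ count its draws of type $c$ in $[0,t]$, with $\tilde D_{cs}(t)=0$ for $t<0$.

The service laws of the ideal server are mixtures of finitely many laws with positive finite means. The weak law of large numbers therefore holds uniformly in $\pi^s$. It gives

$$\tilde D_{cs}(t)/t-q_c/V_s(q)\to0\quad\text{in probability, uniformly in }q.\tag{6.6}$$

This determines how large $T$ must be.

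Fix $T$. Choose $n$ so that $A(T)+\Gamma(T)+K\le n$ with probability at least $1-\varepsilon/4$. Run the system until time $T$, stopping earlier if $A+\sum_{c'}D_{c'}+K$ exceeds $n$. Before it is stopped, the servers make at most $Kn$ choices, and $\sum_{c'}|Q_{c'}-q_{c'}|\le n$.

Call a type $c'$ *abundant* if $q_{c'}\ge\sqrt L$. For fixed $n$ and large $L$, the following hold at each choice, conditionally on the past.

- A server used by an abundant type has at least $\sqrt L-n$ waiting copies. It chooses a started job with probability at most $K/(\sqrt L-n)$.
- A server $s\in S_c$ chooses an unstarted job of type $c'$ with probability $\pi^s_{c'}+O(n/L)$. The sizes of that job are then freshly drawn.
- A server $s\in S_c$ chooses a type that is not abundant with probability $O(L^{-1/2})$.

Couple the successive choices of each $s\in S_c$ with the draws of its ideal server, and take a union bound. For large $L$, outside an event of probability $\varepsilon/2$, three things hold up to time $T$. These choices agree with the ideal draws in type and size. They are all of abundant types. No server used by an abundant type chooses a started job.

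A job chosen by $s\in S_c$ is then served nowhere else, so its copy at $s$ is not cancelled. If $u_s$ is the time of the first choice of $s$, it follows that

$$D_c(T)=\sum_{s\in S_c}\tilde D_{cs}(T-u_s).$$

Here $u_s\ge0$, and $u_s\le\varepsilon T$ under the hypothesis of (6.5). Both bounds now follow from (6.6) and the monotonicity of $\tilde D_{cs}$. ∎

### The subcritical case

*Proof of Proposition 3.2.* Fix $\theta_1\in(\theta,1)$. Call $c$ *leading* if $q_c/y_c\ge\theta_1|q|_y$. By (6.2), there is a $\gamma>0$ such that $\phi_c(q)\ge\nu_c+4\gamma y_c$ for all leading types.

Call a state *good* if $|q|_y\ge L$ and all residuals are at most $\varepsilon T$. Choose $\varepsilon$ small, then $T$ large, and then $L$ large. By (6.1) and (6.5), from a good state and with probability at least $1-2|\mathcal C|\varepsilon$, every leading type satisfies $Q_c(T)\le q_c-2\gamma y_cT$. On the same event, every other type satisfies

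$$Q_c(T)/y_c\le\theta_1|q|_y+(\nu_c+\varepsilon)T/y_c\le|q|_y-2\gamma T.$$

So the norm decreases by at least $2\gamma T$ on this event. It never increases by more than $A(T)/\min_cy_c$. For small $\varepsilon$, (6.1) and the Cauchy–Schwarz inequality give

$$E[|Q(T)|_y]-|q|_y\le\begin{cases}-\gamma T&\text{from good states},\\ C_6T&\text{from all states}.\end{cases}\tag{6.7}$$

The constants $\gamma$ and $C_6$ do not depend on $T$.

Sum (6.7) over the intervals $[iT,(i+1)T]$. Since the norm is nonnegative, the expected fraction of the times $iT$ with a good state has upper limit at most

$$\frac{C_6}{C_6+\gamma}=:1-2\varepsilon_0.$$

A job with $b=\max_sB_s$ can have a residual above $\varepsilon T$ at no more than $(1+b/T)1\{b>\varepsilon T\}$ of these times. The expected fraction of the times $iT$ with such a residual therefore has upper limit at most

$$\nu E[T+b;\,b>\varepsilon T]\le\nu(1+1/\varepsilon)E[b;\,b>\varepsilon T].$$

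This is at most $\varepsilon_0$ if $T$ was chosen large enough. At the remaining times, $|Q(iT)|_y<L$. ∎

### The supercritical case

*Proof of Proposition 3.3.* We now observe the system at every $n$th arrival. Fix $\rho_1\in(1,\rho)$. Call $c$ *trailing* if $y_c>0$ and $q_c/y_c\le\rho_1[q]_y$. By (6.3), trailing types satisfy $\phi_c(q)\le\nu_c\rho_1/\rho$.

Apply (6.4) with $T=(1+\varepsilon)n/\nu$ and $\varepsilon$ small. For large $n$, with high probability, $t_n\le T$ and $A_c(t_n)\ge(p_c-\varepsilon)n$. If $[q]_y$ is large, each trailing coordinate therefore increases by a fixed positive multiple of $n$, with high probability. Any other type with $y_c>0$ satisfies

$$Q_c(t_n)/y_c\ge\rho_1[q]_y-\Gamma(t_n)/y_c.$$

So there is a $\gamma>0$ with the following property. For each $\delta>0$, we can choose $n$ and then $L$ such that

$$P_x\big([Q(t_n)]_y-[q]_y\ge\gamma n\big)\ge1-\delta\qquad\text{whenever }[q]_y\ge L.\tag{6.8}$$

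The increment in (6.8) is always at least $-C_7\Gamma(t_n)$. It therefore stochastically dominates a variable $\zeta$, whose law does not depend on $x$, with

$$E[\zeta]=(1-\delta)\gamma n-\int_0^\infty\delta\wedge P(C_7\Gamma(t_n)>u)\,du.$$

The variables $t_n/n$ are uniformly integrable, and $E[\Gamma(t_n)^2\mid t_n]\le C_5(1+t_n)^2$. So the variables $\Gamma(t_n)/n$ are uniformly integrable as well. Hence $E[\zeta]>0$ for small $\delta$, whatever the value of $n$.

As long as it is at least $L$, the sequence $[Q(t_{in})]_y$ dominates a random walk with steps distributed as $\zeta$. With positive probability, this walk never falls below its starting point and grows linearly. Also, $Q_c(t)\ge Q_c(t_{(i+1)n})-n$ for $t_{in}\le t\le t_{(i+1)n}$. Thus $\liminf_t[Q(t)]_y/t>0$ with probability bounded below, over all states with $[q]_y\ge L$.

Such a state is reached from any $x$ with probability bounded below. Indeed, choose $n_1$ with $P(\Gamma(1)\le n_1)\ge1/2$. By (1.1), for a suitable $J$, there is a positive probability that $t_J\le1$ and that the first $J$ arrivals include at least $Ly_c+n_1$ jobs of each type $c$. These two events are independent, and together they give $[Q(t_J)]_y\ge L$. The zero–one law completes the proof. ∎

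## 7. Evaluation of $\rho$

Both corollaries follow from Lemma 3.1.

*Proof of Corollary 1.1.* Each coordinate of $F(\mathbf 1)$ equals $(\nu d/K)E[\min_iY_i]$. This number bounds $\rho$ from above by (1.5), and from below by Lemma 3.1(a). ∎

*Proof of Corollary 1.2.* For either discipline, write

$$F_s(v)=\sum_{c:\,s\in S_c}\nu_cf_{cs}(v).$$

Here $f_{cs}(v)=m_ch_c(v)/\mu_s$ under ROS, and $f_{cs}(v)=E[\min_{r\in S_c}v_rY_r/\mu_r]$ under PS. Both vanish unless $v$ is positive on $S_c$. When it is, set

$$\omega_c(v)=\sum_{s\in S_c}\mu_sf_{cs}(v)/v_s.$$

Suppose that $\omega_c\ge m_c$ always. For positive $v$ and any $U$,

$$\Big(\sum_{s\in U}\mu_s\Big)\max_s\frac{F_s(v)}{v_s}\ge\sum_{s\in U}\frac{\mu_sF_s(v)}{v_s}\ge\sum_{c:\,S_c\subseteq U}\nu_cm_c.$$

Hence $\rho\ge\rho^*$.

Suppose instead that $\omega_c\le m_c$ always. Take $v$ from Lemma 3.1(b), and let $U$ be its support. Then

$$\rho\sum_{s\in U}\mu_s=\sum_{s\in U}\frac{\mu_sF_s(v)}{v_s}=\sum_{c:\,S_c\subseteq U}\nu_c\omega_c(v),$$

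and so $\rho\le\rho^*$.

Under ROS, $\omega_c=m_c$, which proves (a). Under PS with independent copies, let $\pi$ be the probability vector on $S_c$ proportional to $(\mu_r/v_r)$. Then

$$\omega_c(v)=E\Big[\min_{r\in S_c}Y_r/\pi_r\Big]=\int_0^\infty\prod_{r\in S_c}P(Y_r>\pi_ru)\,du.$$

This is at most $m_c$ for NWU laws and at least $m_c$ for NBU laws, which proves (b).

For identical copies, $f_{cs}(v)=m_c\min_{r\in S_c}v_r/\mu_r$. Let $\theta_U$ denote the minimum over $s\in U$ in (c). The vector $v_s=\mu_s1\{s\in U\}$ satisfies $F(v)\ge\theta_Uv$, so $\rho\ge\theta_U$. Conversely, let $v$ be the eigenvector in Lemma 3.1(b), with support $U$. For every $s\in U$,

$$\rho v_s=F_s(v)\le\frac{v_s}{\mu_s}\sum_{c:\,s\in S_c\subseteq U}\nu_cm_c.$$

Hence $\rho\le\theta_U$ for this $U$. ∎

### Last-come first-served

Conjecture 1 of [3] cannot hold for every discipline named there. Take two unit-speed servers, Poisson arrivals and independent exponential copies of mean 1. Type 1 jobs use only server 1 and arrive at rate $0.95$. Type 2 jobs use both servers and arrive at rate 1. Then $\rho^*=0.975$.

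Let both servers use last-come first-served, with or without preemption. Generate completions by a rate 1 Poisson clock at each server. Consider three consecutive events consisting of a type 2 arrival and two rings of the clock at server 1. One of these rings completes the new job at server 1.

This pattern occurs at rate $(3.95)^{-2}>0.06$. Server 1 therefore completes type 1 jobs at a long-run rate below $0.94$, and their number grows linearly.

## 8. Stability at the critical load

By Theorem 1.1 and Corollary 1.1, Theorem 1.3 remains to be proved only for $\nu=K/d$. Each server then receives work at rate exactly 1. We show that fluctuations between the queue lengths cause enough of this work to be cancelled.

Let $u_0$ be the time by which all initial jobs have left. It is finite, since $Z_s(t)=O(t)$ implies $\int^\infty dt/(Z_s\vee1)=\infty$. Let $\mathcal H_t$ record the arrival times, types and departure times of jobs up to $t$, but not their sizes. After $u_0$, and given $\mathcal H_t$, the size of each job present exceeds the largest service attained by its copies by an independent mean 1 exponential variable.

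If a job departs at time $u$, let $e_s(u)$ be the residual size of its copy at $s$, or 0 if it has none there. Summing over departure times, set

$$\Xi(t)=\sum_{u_0<u\le t}\ \sum_sZ_s(u)e_s(u).$$

**Lemma 8.1.** $E_x[\Xi(t)]\le Kt+C_x$.

*Proof.* Let $W_s$ be the total residual size at $s$. Arrivals increase $W_s^2$ at mean rate $2W_s+2$, and service decreases it at rate $2W_s$. A departure at $u$ decreases it by at least $2W_s(u)e_s(u)$. Hence

$$E_x\sum_{u\le t}2W_s(u)e_s(u)\le W_s(0)^2+2t.$$

At each departure time $u>u_0$, $e_s(u)$ is $\mathcal H_u$-measurable and $E[W_s(u)\mid\mathcal H_u]\ge Z_s(u)$. Sum over $s$. ∎

**Lemma 8.2.** *There are $\delta\in(0,1/(16K)]$, $\varepsilon_1>0$ and $L_0$ with the following property. If $u\ge u_0$ is a finite $(\mathcal H_t)$-stopping time and $n=\max_sZ_s(u)\ge L_0$, then*

$$E[\Xi(u+\delta n)-\Xi(u)\mid\mathcal H_u]\ge\varepsilon_1n^{3/2}.$$

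*Proof.* Condition on $\mathcal H_u$ and take $u$ as the time origin. Label the servers so that $Z_1(0)$ is largest and $Z_2(0)$ is smallest. Put $T=\delta n/2$ and $\Omega(t)=\max_sZ_s(t)-\min_sZ_s(t)$.

The departure intensity of a job is the rate of increase of its largest attained service. This equals $1/Z_r$ for one of its servers $r$. The total departure intensity is therefore at most $K$. With probability tending to 1 as $n\to\infty$, there are at most $n/2$ arrivals and departures in $[0,2T]$, and then

$$n/2\le Z_1\le\max_sZ_s\le2n\qquad\text{on }[0,2T].\tag{8.1}$$

Write $Z_s(t)=Z_s(0)+\int_0^t\psi_s+\mathcal M_s(t)$, where $\mathcal M_s$ is an $(\mathcal H_t)$-martingale. Arrivals to $s$ have intensity 1. When no queue is empty, departures from $s$ have intensity between $Z_s/\max_rZ_r$ and $Z_s/\min_rZ_r$, so $|\psi_s|\le\Omega/\min_rZ_r$. In all cases, $|\psi_s|\le K$. Using the first bound when $\min_rZ_r\ge\frac12\max_rZ_r$, and the second otherwise, we find that under (8.1),

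$$|\psi_s|\le4K\Omega/n.$$

Let $\Omega^*$ and $\mathcal M^*$ be the suprema of $\Omega$ and $\max_s|\mathcal M_s|$ over $[0,2T]$. Under (8.1), $\Omega^*\le\Omega(0)+2\mathcal M^*+8K\delta\Omega^*$. Since $8K\delta\le1/2$, this gives $\Omega^*\le2\Omega(0)+4\mathcal M^*$. With $\mathcal M=\mathcal M_1-\mathcal M_2$, we obtain

$$Z_1(t)-Z_2(t)\ge\Omega(0)+\mathcal M(t)-8K\delta\Omega^*\ge\mathcal M(t)-32K\delta\mathcal M^*.\tag{8.2}$$

The jumps of $\mathcal M$ are at most 1 in absolute value. Its predictable quadratic variation grows at rate at most $2K$. It grows at rate at least $(K-d)/(K-1)>0$, the rate of arrivals that use server 1 but not server 2.

For $T\ge1$, the variable $\mathcal M(T)/\sqrt T$ thus has mean 0 and variance bounded below. By the Burkholder–Davis–Gundy inequality, its fourth moment is bounded above. Its positive part therefore has mean bounded below. The Paley–Zygmund inequality gives an $\alpha>0$, depending only on $K$ and $d$, with

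$$P\big(\mathcal M(T)\ge3\alpha\sqrt T\big)\ge4\alpha.$$

By Doob's inequality, we can choose $\eta\in(0,1]$ and $\delta$ so small that each of the events

$$\sup_{T\le t\le(1+\eta)T}|\mathcal M(t)-\mathcal M(T)|>\alpha\sqrt T,\qquad32K\delta\mathcal M^*>\alpha\sqrt T$$

has probability at most $\alpha$. By (8.2), with probability at least $2\alpha-o(1)$, (8.1) holds and

$$Z_1-Z_2\ge\alpha\sqrt T\qquad\text{on }[T,(1+\eta)T].\tag{8.3}$$

Put $\kappa=\eta\delta/8$. Consider the jobs that use both servers 1 and 2, arrive in $[T,(1+\eta/2)T]$, and have size in $[\kappa/2,\kappa]$. Since $d\ge2$, their number is Poisson with mean a positive multiple of $n$. It exceeds half its mean with probability tending to 1.

Under (8.1), each such job departs within time $2n\kappa=\eta T/2$. Under (8.3), its service rate at server 1 is at most $1-\alpha\sqrt T/(2n)$ times its rate at server 2. Its attained service at server 2 does not exceed its size. So, at its departure,

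$$e_1\ge\frac{\kappa\alpha\sqrt T}{4n}\qquad\text{and}\qquad Z_1\ge\frac n2.$$

Each such job therefore contributes at least $\kappa\alpha\sqrt T/8$ to $\Xi$. For large $n$, their total contribution is at least a fixed multiple of $n^{3/2}$, with probability at least $\alpha$. ∎

*Proof of Theorem 1.3.* Fix $L\ge L_0$, and construct disjoint time intervals successively. Each begins at the first time, not earlier than $u_0$ or the end of the preceding interval, at which $n=\max_sZ_s\ge L$. It has length $\delta n$. These intervals cover all times after $u_0$ at which $\max_sZ_s\ge L$.

Retain the intervals that begin by time $t$ and have length at most $t$. Whether an interval is retained is known when it begins, and all retained intervals end by $2t$. By Lemmas 8.1 and 8.2, their expected total length is at most

$$\frac{\delta\,(2Kt+C_x)}{\varepsilon_1\sqrt L}.$$

Since $\nu<1/\delta$, we have $N(0)+A(t)\le t/\delta$ with probability tending to 1. In that case, every interval that begins by time $t$ is retained. As $u_0$ is finite, it follows that

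$$\limsup_{t\to\infty}\frac1t\int_0^tP_x\Big(\max_sZ_s(u)\ge L\Big)\,du\le\frac{2K\delta}{\varepsilon_1\sqrt L}.$$

For large $L$, not depending on $x$, the right side is at most $1/2$. Since $N\le K\max_sZ_s$, Proposition 2.1 shows that the system is stable. ∎

## References

[1] Anton, E., Ayesta, U., Jonckheere, M. and Verloop, I. M. (2021). On the stability of redundancy models. *Oper. Res.* **69** 1540–1565.

[2] Anton, E., Ayesta, U., Jonckheere, M. and Verloop, I. M. (2020). Improving the performance of heterogeneous data centers through redundancy. arXiv:2003.01394.

[3] Anton, E., Ayesta, U., Jonckheere, M. and Verloop, I. M. (2021). A survey of stability results for redundancy systems. arXiv:2103.10942.

[4] Anton, E., Righter, R. and Verloop, I. M. (2024). Efficient scheduling in redundancy systems with general service times. *Queueing Syst.* **106** 333–372.

[5] Bonald, T. and Comte, C. (2017). Balanced fair resource sharing in computer clusters. *Performance Evaluation* **116** 70–83.

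[6] Bonald, T. and Proutière, A. (2004). On stochastic bounds for monotonic processor sharing networks. *Queueing Syst.* **47** 81–106.

[7] Bramson, M. (2010). Network stability under max–min fair bandwidth sharing. *Ann. Appl. Probab.* **20** 1126–1176.

[8] Egorova, R., Borst, S. and Zwart, B. (2007). Bandwidth-sharing networks in overload. *Performance Evaluation* **64** 978–993.

[9] Gao, C., Iravani, S. and Perry, O. (2026). Stability of fork-join systems with redundancy and heterogeneous servers. arXiv:2609.09237.

[10] Gardner, K., Zbarsky, S., Doroudi, S., Harchol-Balter, M., Hyytiä, E. and Scheller-Wolf, A. (2016). Queueing with redundant requests: Exact analysis. *Queueing Syst.* **83** 227–259.

[11] Grishechkin, S. (1992). On a relationship between processor-sharing queues and Crump–Mode–Jagers branching processes. *Adv. in Appl. Probab.* **24** 653–698.

[12] Jean-Marie, A. and Robert, P. (1994). On the transient behavior of the processor sharing queue. *Queueing Syst.* **17** 129–136.

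[13] Koole, G. and Righter, R. (2008). Resource allocation in grid computing. *J. Sched.* **11** 163–173.

[14] Lemmens, B. and Nussbaum, R. (2012). *Nonlinear Perron–Frobenius Theory*. Cambridge Univ. Press, Cambridge.

[15] Paganini, F., Tang, A., Ferragut, A. and Andrew, L. L. H. (2012). Network stability under alpha fair bandwidth allocation with general file size distribution. *IEEE Trans. Automat. Control* **57** 579–591.

[16] Raaijmakers, Y., Borst, S. and Boxma, O. (2019). Stability of redundancy systems with processor sharing. arXiv:1912.00681.
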